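# Designing harmonic frames with local operations

Claude

*Autonomous unpublished manuscript*

## Abstract

The aim of this work is to determine which harmonic tight frames can be measured by local operations and classical communication (LOCC). We answer this for every finite abelian group, any number of parties and all local dimensions. A harmonic POVM with $N$ outcomes in dimension $d$ is either implemented exactly in at most $\log_2N$ rounds, using local permutations, phase gates and Fourier transforms of prime order, or it lies at distance at least $1/(4N^4d^2)$ from every LOCC measurement. A subgroup condition, testable in polynomial time, decides between the two cases. The same analysis gives every order in which the parties can act.

For harmonic frames that are orthonormal bases, the condition becomes Hajós's problem on periodic factorizations of groups. Using this connection, we find all bipartite dimensions in which separability guarantees a local implementation. The smallest system in which it does not is $\mathbb C^4\otimes\mathbb C^8$.

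# 1. Introduction

Tight frames describe rank-one quantum measurements. Those generated by an abelian group, the harmonic frames, include the Fourier bases and the optimal measurements for symmetric sets of pure states [2]. Decker, Janzing and Rötteler [3] implemented group-covariant measurements by Fourier transforms. Griffiths and Niu [4] showed that the Fourier basis of $\mathbb Z_{2^n}$ can be measured one qubit at a time.

Recently, Quezada [1] characterized the separable states of a harmonic frame. For cyclic groups, he also gave a circuit for its POVM, with an $N$-dimensional ancilla and a global Fourier transform of size $dN$. That circuit makes no use of separability, and the possibility of using only local gates is left open. Here we complete the separability criterion to a necessary and sufficient criterion for local implementation, and we construct the local circuit whenever one exists.

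Separability alone does not suffice for general measurements [5]. Exact and asymptotic LOCC are known to coincide for complete product bases [6] and for bipartite projective measurements with product elements [7]. Error bounds are available for discriminating orthogonal states [8, 13]. For overcomplete POVMs, Cohen gave a search procedure for protocols of bounded length [11] and a necessary condition for asymptotic LOCC [12]. The closest earlier result is also his: cyclic harmonic frames with consecutive labels and prime $N>d$ are separable but have no finite-round protocol [9]. Discrimination problems built from these frames are studied in [10–12]. To our knowledge, no complete criterion for harmonic frames was known, even for cyclic groups.

Chapter 2 collects the preliminaries. Chapter 3 contains the results. Section 3.1 restates separability in terms of subgroups, and Section 3.2 constructs the local circuits. Section 3.3 bounds the error in all remaining cases and reaches the main result, **Proposition 3.3.3**. Section 3.4 treats bases, with the classification of dimensions in **Proposition 3.4.2**, and Section 3.5 gives examples. Chapter 4 presents the conclusions.

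# 2. Preliminaries

## 2.1 Harmonic frames

Throughout, $G$ is an additive abelian group of order $N\ge2$ and exponent $M\le N$, and $\hat G$ is its character group. The system is $\mathbb C^{d_1}\otimes\dots\otimes\mathbb C^{d_n}$, with $d=d_1\cdots d_n$ and $d_*=\max_l d_l$. Its computational basis is indexed by $x=(x_1,\dots,x_n)$, where $0\le x_l<d_l$.

**Definition 2.1.1.** Given distinct labels $s(x)\in G$, the **harmonic frame** and its POVM $E$ are
$$|v_\chi\rangle=\frac1{\sqrt d}\sum_x\chi(s(x))|x\rangle,\qquad E_\chi=\frac dN|v_\chi\rangle\langle v_\chi|,\qquad\chi\in\hat G .$$
The frame is **separable** if every $|v_\chi\rangle$ is a product vector. It is a **harmonic basis** if $N=d$.

The labels are the rows of the matrix $S$ in [1, Proposition 3.1.1]. Orthogonality of characters gives $\sum_\chi E_\chi=I$.

## 2.2 Local measurements

An **LOCC protocol** [14] is a finite rooted tree. At each inner node, one party applies a local instrument and announces its outcome. This is one **round**, after which the other parties may apply local channels. Each leaf carries an output $\chi$. We call a frame **local** if some protocol implements its POVM exactly.

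The effect $K_t$ of reaching node $t$ is a tensor product of positive operators. It equals the sum of the effects of its children, and it is $I$ at the root. Discard nodes with $K_t=0$ and put $\rho_t=K_t/\operatorname{Tr}K_t$. Probabilities on the tree will always refer to the input $I/d$. Then:

* **(L1)** $\rho_t$ is a product state, and a round of party $i$ changes only its $i$-th factor.
* **(L2)** $\rho_t$ is the expectation of $\rho_{\rm leaf}$ conditional on reaching $t$.

We write $\mu_t$ for the distribution of the output conditional on reaching $t$.

**Definition 2.2.1.** For a POVM $F=(F_\chi)$, its **distance** from $E$ and its **infidelity** are
$$\Delta(F,E)=\frac1{2d}\sum_\chi\|F_\chi-E_\chi\|_1,\qquad\eta(F)=1-\frac1d\sum_\chi\langle v_\chi|F_\chi|v_\chi\rangle .$$

**Observation 2.2.1.** $\Delta$ is the trace distance between the outputs when half of a maximally entangled state is measured, so it is at most half the diamond distance. Let $Z_\chi$ be Hermitian operators with spectra in a common interval of length one. Since $\sum_\chi\operatorname{Tr}(E_\chi-F_\chi)=0$, we may centre that interval at zero, which gives
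$$\frac1d\sum_\chi\operatorname{Tr}Z_\chi(E_\chi-F_\chi)\le\Delta(F,E).\tag{2.1}$$
In particular, $\eta(F)\le\Delta(F,E)$.

## 2.3 Factorizations of abelian groups

For subsets of $G$, we write $A_1\oplus\dots\oplus A_n$ when all sums $a_1+\dots+a_n$ are distinct. If these sums exhaust $G$, we have a **factorization**. A set $A$ is **periodic** if $A+g=A$ for some $g\ne0$. The group $G$ is a **Hajós group** if every factorization $G=A\oplus B$ has a periodic factor. We use three classical results, treated in [15].

* **Dilation** (see also [16]). If $G=A\oplus B$ and $\gcd(k,|A|)=1$, then multiplication by $k$ is injective on $A$ and $G=kA\oplus B$.
* **Rédei's theorem** [17]. If all factors of a factorization have prime size and contain $0$, then one of them is a subgroup.
* **Sands's classification** [18]. A cyclic group is Hajós exactly when its order divides a number of the form $p^aq$, $p^2q^2$, $p^2qr$ or $pqrs$, with distinct primes. All abelian groups of order $16$, $8r$ or $4qr$, with $q,r$ distinct odd primes, are Hajós. Subgroups, and hence quotients, of Hajós groups are Hajós.

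Write $\chi(A)=\sum_{a\in A}\chi(a)$. If $G=A\oplus B$, then $\chi(A)\chi(B)=0$ for every $\chi\neq1$.

# 3. Results

## 3.1 Separability in harmonic frames

We first put the criterion of [1, Proposition 3.2.1] in a shorter form. Let $x^{(l)}$ be obtained from $x$ by setting all coordinates except the $l$-th to zero. Define
$$a_l(x_l)=s(x^{(l)})-s(0),\qquad\Gamma=\Big\langle\, s(x)-s(0)-\sum_la_l(x_l)\ :\ x\,\Big\rangle\le G .$$

**Proposition 3.1.1.** The vector $|v_\chi\rangle$ is a product if and only if $\chi$ is trivial on $\Gamma$. Thus either the frame is separable, or at least half of its vectors are entangled.

**Proof.** A vector with nonzero coordinates $c(x)$ is a product exactly when $c(x)/c(0)=\prod_l\big(c(x^{(l)})/c(0)\big)$ for all $x$. Take $c(x)=\chi(s(x))$. The characters trivial on $\Gamma$ form a subgroup of index $|\Gamma|$. $\square$

**Observation 3.1.1.** Translating the labels does not change $E$. A separable frame is therefore described by a direct sum $A_1\oplus\dots\oplus A_n\subseteq G$, where $A_l$ is the image of $a_l$ and $0\in A_l$. We index the basis of party $l$ by $A_l$, so that
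$$|v_\chi\rangle=\bigotimes_l|v_{\chi,l}\rangle,\qquad|v_{\chi,l}\rangle=\frac1{\sqrt{d_l}}\sum_{a\in A_l}\chi(a)|a\rangle .$$

**Definition 3.1.1.** For a separable frame, put $D_l=A_l-A_l$. For a subgroup $H\le G$ and a party $i$, let
$$T_i(H)=\Big\langle\,\bigcup_{j\ne i}(H\cap D_j)\Big\rangle .$$
A subgroup $L\ne0$ is **locked** if $T_i(L)=L$ for every $i$.

For two parties, this says that $L$ is generated by some differences of $A_1$, and also by some differences of $A_2$.

**Observation 3.1.2.** The maps $T_i$ preserve inclusions and satisfy $T_i(H)\subseteq H$. Starting from $G$, repeatedly apply any $T_i$ that makes the current subgroup smaller. After at most $\log_2N$ steps we reach either $0$ or a locked subgroup. A locked subgroup remains inside every subgroup obtained from $G$ by the maps $T_i$. Therefore **there is no locked subgroup if and only if some composition of the $T_i$ sends $G$ to $0$.**

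Each step consists of subgroup membership tests, which are systems of linear congruences. The procedure thus takes time polynomial in $d$ and $\log N$ [20].

## 3.2 Designing harmonic frames with local gates

In this section the frame is separable. Call a subgroup $H$ **split** if, whenever $g_l\in D_l$ and $g_1+\dots+g_n\in H$, every $g_l$ belongs to $H$. Equivalently, the images $\bar A_l$ form a direct sum in $G/H$. They then define a separable **quotient frame**.

The following step adapts the feed-forward idea of [4].

**Lemma 3.2.1.** Let $H$ be split, with $H\cap D_j=\{0\}$ for all $j\ne i$. Then one round of party $i$ reduces the measurement of the frame to that of the quotient frame.

**Proof.** Fix an extension $\tilde\theta\in\hat G$ of each $\theta\in\hat H$, and set
$$W_{l,\theta}=\sum_{a\in A_l}\overline{\tilde\theta(a)}\,|a+H\rangle\langle a| .$$
For $j\ne i$ the map $A_j\to\bar A_j$ is bijective, so $W_{j,\theta}$ is unitary. For party $i$, the $(a,a')$ entry of $|H|^{-1}\sum_\theta W_{i,\theta}^*W_{i,\theta}$ vanishes if $a-a'\notin H$. Otherwise it equals $|H|^{-1}\sum_\theta\theta(a-a')=\delta_{a,a'}$. Hence the operators $|H|^{-1/2}W_{i,\theta}$ form an instrument.

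Party $i$ applies this instrument and announces $\theta$. Each other party applies $W_{j,\theta}$. They then measure the quotient frame, obtain a character $\psi$ trivial on $H$, and output $\tilde\theta\psi$. The combined Kraus operator is
$$\sqrt{\frac{|H|}{N}}\,\frac1{\sqrt{|H|}}\sum_{a_1,\dots,a_n}\overline{(\tilde\theta\psi)(a_1+\dots+a_n)}\,\langle a_1,\dots,a_n|=\sqrt{\frac dN}\,\langle v_{\tilde\theta\psi}| .$$
Every character of $G$ has exactly one expression $\tilde\theta\psi$. $\square$

**Observation 3.2.1.** The instrument has a simple circuit. Choose a representative in each nonempty intersection of $A_i$ with a coset of $H$, and let $c(a)$ be the one representing $a$.

1. Apply a permutation extending $|a\rangle|0\rangle\mapsto|c(a)\rangle|a-c(a)\rangle$, with an ancilla of dimension $|H|$.
2. Measure the ancilla in the Fourier basis of $H$, obtaining $\theta$.
3. Multiply $|c\rangle$ by $\overline{\tilde\theta(c)}$.

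The other parties apply only diagonal phase gates.

**Proposition 3.2.1.** A separable harmonic frame can be measured in $r$ rounds, with the parties acting in the order $i_1,\dots,i_r$, if and only if
$$T_{i_1}T_{i_2}\cdots T_{i_r}(G)=0.\tag{3.1}$$
If a protocol chooses the order adaptively, (3.1) holds on each of its branches.

When (3.1) holds, local permutations, local phase gates and one Fourier measurement of order $p$ for each prime factor $p$ of $N$, counted with multiplicity, suffice. Each party needs one reusable ancilla, whose dimension is the largest prime factor of $N$.

**Proof.** *Sufficiency.* Suppose $H$ is split and $T_i(H)\le K\le H$. Then $K\cap D_j=H\cap D_j$ for $j\ne i$. Moreover $K$ is split. Indeed, if $\sum_lg_l\in K$, then every $g_l$ lies in $H$. So $g_j\in K$ for $j\ne i$, and therefore $g_i\in K$ as well.

Put $H_r=G$ and $H_{t-1}=T_{i_t}(H_t)$, so that $H_0=0$. Since $G$ is split, so is every subgroup between $H_{t-1}$ and $H_t$. Refine the chain until all indices are prime. For consecutive terms $K<K'$ between $H_{t-1}$ and $H_t$, the subgroup $K'/K$ satisfies the hypotheses of Lemma 3.2.1 for the quotient frame of $G/K$ and party $i_t$. Apply the lemma up the chain, merging consecutive steps of one party into a single round. Observation 3.2.1 gives the gates.

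*Necessity.* In an exact protocol, a leaf with output $\chi$ has state $|v_\chi\rangle\langle v_\chi|$, because $E_\chi$ has rank one. By (L2), the $j$-th factor of $\rho_t$ has entries
$$\langle a|\rho_{t,j}|a'\rangle=\frac1{d_j}\sum_\chi\mu_t(\chi)\,\chi(a-a').\tag{3.2}$$
Along a branch with nodes $t=0,\dots,r$, define the subgroups
$$J_t=\{g\in G:\ \chi(g)\text{ has the same value for all }\chi\in\operatorname{supp}\mu_t\}.$$
Then $J_r=G$, and $J_0=0$ since $\mu_0$ is uniform. The entry (3.2) has modulus $1/d_j$ exactly when $a-a'\in J_t$. By (L1), it follows that $J_t\cap D_j=J_{t-1}\cap D_j$ for $j\neq i_t$. Hence $T_{i_t}(J_t)\subseteq J_{t-1}$, and iterating gives (3.1). $\square$

For $n=1$ we have $T_1(G)=0$, so the construction includes a circuit for every harmonic frame of every abelian group. This unpartitioned case is a variant of the methods of [3, 4].

## 3.3 Harmonic frames that cannot be measured locally

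We now show that a locked subgroup also prevents approximation. Cohen [12] excludes asymptotic LOCC when a POVM element is isolated among the product operators generated by the POVM. We use a quantitative form of this idea, applied to a whole coset of outcomes.

**Proposition 3.3.1.** If a separable harmonic frame has a locked subgroup, then every LOCC measurement $F$ satisfies
$$\eta(F)\ge\frac{\sin^4(\pi/M)}{64\,d_*^2}\ge\frac1{4M^4d_*^2}.$$

**Proof.** Let $L$ be locked, and put
$$\delta=\sqrt{\eta(F)},\qquad c=\frac{2\sin^2(\pi/M)}{d_*},\qquad\lambda=\sqrt{2/c}\ge1 .$$

*Step 1: choice of a branch.* Let $\varepsilon_t$ be the expectation of $1-\langle v_\chi|\rho_{\rm leaf}|v_\chi\rangle$ conditional on reaching $t$, where $\chi$ is the output. At the root it equals $\eta(F)$, and at each inner node it is an average over the children. There is therefore a branch $t=0,\dots,r$ on which $\varepsilon_t\le\delta^2$ throughout. Let $\chi_*$ be its output, and put $\sigma_t=\sum_\chi\mu_t(\chi)|v_\chi\rangle\langle v_\chi|$.

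On this branch, every orthogonal projector $Q$ satisfies
$$\Big|\sqrt{\operatorname{Tr}\rho_tQ}-\sqrt{\operatorname{Tr}\sigma_tQ}\Big|\le\delta.\tag{3.3}$$
To see this, take unit vectors with $\|Qw\|=\sin a$ and $\|Qv\|=\sin b$, where $a,b\in[0,\pi/2]$. Then $|\langle v|w\rangle|\le\cos(a-b)$, so
$$|\sin a-\sin b|\le|\sin(a-b)|\le\sqrt{1-|\langle v|w\rangle|^2}.$$
Decomposing the leaf states into pure states, (L2) and Minkowski's inequality give (3.3).

*Step 2: local tests.* Partition $A_l$ into its nonempty intersections $C$ with the cosets of $L$. Let $P_l$ project onto the span of the vectors $\sum_{a\in C}\chi_*(a)|a\rangle$. We say that party $l$ *fails* if the test $\{P_l,I-P_l\}$ gives the second outcome.

Put $\psi=\chi\overline{\chi_*}$, and let $m_C$ be the mean of $\psi$ on $C$. In the state $|v_\chi\rangle$, party $l$ fails with probability
$$p_l(\chi)=\frac1{d_l}\sum_C\sum_{a\in C}|\psi(a)-m_C|^2 .$$
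This is zero if $\psi$ is trivial on $L\cap D_l$. Otherwise $\psi$ takes two different $M$-th roots of unity $\omega,\omega'$ on one class, and $p_l(\chi)\ge|\omega-\omega'|^2/(2d_l)\ge c$.

Since $L$ is locked, a character that is nontrivial on $L$ is nontrivial on $L\cap D_l$ for at least two parties. Thus **either all $p_l(\chi)$ vanish, or at least two of them are at least $c$.**

*Step 3: two inequalities.* Let $Q_1$, $Q_2$ and $Q_{(i)}$ project onto the events "at least one party fails", "at least two parties fail" and "a party other than $i$ fails". In a product state the failures are independent.

If $p_j(\chi),p_k(\chi)\ge c$ with $j\ne k$, then in the state $|v_\chi\rangle$ we have $\langle Q_2\rangle\ge c\langle Q_{(j)}\rangle$ and $\langle Q_2\rangle\ge c\langle Q_{(k)}\rangle$. Also $Q_1\le Q_{(j)}+Q_{(k)}$. By Step 2, every mixture $\sigma$ of frame states therefore satisfies
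$$\operatorname{Tr}\sigma Q_1\le\lambda^2\operatorname{Tr}\sigma Q_2.\tag{3.4}$$

Now let $\rho$ be any product state. Let $p$ be the failure probability of party $i$, and let $q=\operatorname{Tr}\rho Q_{(i)}$. Conditioning on the first failure among the other parties shows that at least two of them fail with probability at most $q^2$. Hence
$$\operatorname{Tr}\rho Q_2\le pq+(1-p)q^2=(\operatorname{Tr}\rho Q_{(i)})(\operatorname{Tr}\rho Q_1).\tag{3.5}$$

*Step 4: backward induction.* Put $y_t=\sqrt{\operatorname{Tr}\rho_tQ_1}$. If party $i$ acts between $t$ and $t+1$, then (L1) gives $\operatorname{Tr}\rho_tQ_{(i)}=\operatorname{Tr}\rho_{t+1}Q_{(i)}\le y_{t+1}^2$. Applying (3.3), (3.4), (3.3) and (3.5) in turn,
$$y_t\le\delta+\lambda\sqrt{\operatorname{Tr}\sigma_tQ_2}\le(1+\lambda)\delta+\lambda\sqrt{\operatorname{Tr}\rho_tQ_2}\le(1+\lambda)\delta+\lambda\,y_ty_{t+1}.\tag{3.6}$$

Suppose that $\delta\le1/(4\lambda(1+\lambda))$. Since $Q_1|v_{\chi_*}\rangle=0$, (3.3) gives $y_r\le\delta\le1/(2\lambda)$. If $y_{t+1}\le1/(2\lambda)$, then (3.6) gives $y_t\le2(1+\lambda)\delta\le1/(2\lambda)$. Hence $y_0\le1/(2\lambda)$.

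However, $\rho_0=I/d$ is both a product state and a mixture of frame states. So (3.4) and (3.5) give $y_0^2\le\lambda^2y_0^4$. Some class $C$ has at least two elements, so some $P_l\ne I$ and $y_0>0$. Thus $y_0\ge1/\lambda$, a contradiction.

We conclude that $\delta>1/(4\lambda(1+\lambda))\ge1/(8\lambda^2)$. Squaring, and using $\sin(\pi/M)\ge2/M$, proves both bounds. $\square$

**Proposition 3.3.2.** If a harmonic frame is not separable, then every LOCC measurement $F$ satisfies $\Delta(F,E)\ge2/(M^2d)$.

**Proof.** Let $|v_\chi\rangle$ be entangled. Across some bipartition, its coefficient matrix has an invertible $2\times2$ submatrix. This submatrix has norm at most $2/\sqrt d$, and its determinant has modulus $|\omega-1|/d$ for an $M$-th root of unity $\omega\ne1$. Its smaller singular value is thus at least $\sin(\pi/M)/\sqrt d$. The same bound holds for the second singular value of the whole matrix.

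Put $\tau=\sin^2(\pi/M)/d$. The squared overlap of $|v_\chi\rangle$ with any product state is then at most $1-\tau$. Take $Z_\chi=|v_\chi\rangle\langle v_\chi|-(1-\tau)I$ when $|v_\chi\rangle$ is entangled, and $Z_\chi=0$ otherwise. Since $F_\chi$ is a sum of positive product operators, $\operatorname{Tr}Z_\chi F_\chi\le0$. By Proposition 3.1.1, $\operatorname{Tr}Z_\chi E_\chi=\tau d/N$ for at least $N/2$ characters. Inequality (2.1) gives $\Delta(F,E)\ge\tau/2\ge 2/(M^2d)$. $\square$

Observations 2.2.1 and 3.1.2, together with Propositions 3.2.1, 3.3.1 and 3.3.2, now give the main result.

**Proposition 3.3.3.** For any harmonic frame of a finite abelian group, on any multipartite system, the following are equivalent.

1. The frame is separable and has no locked subgroup.
2. Its POVM is implemented exactly in at most $\log_2N$ rounds, with the gates of Proposition 3.2.1.
3. Its POVM is a limit of LOCC measurements, with no bound on the number of rounds.
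4. Some LOCC measurement $F$ satisfies $\Delta(F,E)<1/(4M^4d^2)$.

These conditions can be decided in time polynomial in $d$ and $\log N$.

**Corollary 3.3.1.** Take the labels of a separable harmonic frame, and any amplitudes $b_x>0$ with $\sum_xb_x^2=1$. The equiprobable states $|\phi_\chi\rangle=\sum_xb_x\chi(s(x))|x\rangle$ can be discriminated by LOCC with the globally optimal success probability, exactly or in the limit, if and only if there is no locked subgroup.

**Proof.** Let $b=\sum_xb_x$. For a vector $z$ with weighted mean $m=\sum_xb_xz_x/b$, we have
$$b\sum_xb_x|z_x|^2-\Big|\sum_xb_xz_x\Big|^2=b\sum_xb_x|z_x-m|^2 .$$
Conjugating by diagonal phases, this yields
$$b\operatorname{diag}(b_x)-|\phi_\chi\rangle\langle\phi_\chi|\ \ge\ b\,b_{\min}\,(I-|v_\chi\rangle\langle v_\chi|).$$
Hence any POVM $F$ succeeds with probability at most $(b^2-b\,b_{\min}d\,\eta(F))/N$. The POVM $E$ attains $b^2/N$, in agreement with [2]. Propositions 3.3.1 and 3.3.3 finish the proof. $\square$

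## 3.4 Separable harmonic bases

When $N=d$, a separable frame is a factorization $G=A_1\oplus\dots\oplus A_n$.

**Lemma 3.4.1.** If a separable harmonic basis is local, then one of its factors is periodic. Conversely, suppose $A_i+H=A_i$ for a subgroup $H\ne0$. Then the images $\bar A_l$ factorize $G/H$, and the basis is local whenever this quotient basis is.

**Proof.** Suppose the basis is local. Let $H$ be the first nonzero subgroup in the chain of Proposition 3.2.1, and let $i$ be the party acting there. The sets $\bar A_l$ factorize $G/H$, and $|\bar A_j|=d_j$ for $j\ne i$. So $|\bar A_i|=d_i/|H|$, which makes $A_i$ a union of cosets of $H$.

Conversely, suppose $\sum_lg_l=h\in H$ with $g_l\in D_l$. Since $g_i-h\in D_i$, directness of the sum gives $g_i=h$ and $g_j=0$ for $j\ne i$. Both hypotheses of Lemma 3.2.1 follow. $\square$

**Proposition 3.4.1.**

1. All separable bipartite harmonic bases of $G$ are local if and only if $G$ is a Hajós group. Among cyclic groups, the first failure is $\mathbb Z_{72}$.
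2. If $d_1,\dots,d_n$ are prime, every separable harmonic basis is local, with each party acting once in a fixed order.

**Proof.** Both statements follow from Lemma 3.4.1 by induction on $N$. For the first, quotients of Hajós groups are Hajós, and a factorization without a periodic factor is not local. For the second, Rédei's theorem gives a factor that is a subgroup. Passing to the quotient by it removes that party and preserves the other sizes. $\square$

We next ask which pairs of dimensions force locality, whatever the group. The first lemma is a standard use of dilation.

**Lemma 3.4.2.** Let $G=A\oplus B$ with $0\in A\cap B$ and $|A|=p$ prime. If $p\le3$, or $p\nmid|B|$, or $|B|=p$, then a factor is periodic.

**Proof.** Rédei's theorem covers $|B|=p$. In the other cases, suppose $B$ is not periodic. If $\chi\ne1$ and $\chi(B)\ne0$, dilation gives $\sum_{a\in A}\chi(a)^k=0$ for $1\le k<p$. By Newton's identities and $\chi(0)=1$, the values $\chi(a)$ are exactly the $p$-th roots of unity. So $\chi(pa)=1$ for all $a\in A$. If $A=\{0,a,a'\}$, also $\chi(a+a')=1$.

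By Fourier inversion, an element on which all these characters are trivial translates $B$ to itself, so it is zero. Thus $pA=\{0\}$, and $a'=-a$ when $p=3$. Hence $A$ is a subgroup if $p\le3$. If $p\nmid|B|$, then $A$ is the Sylow $p$-subgroup. $\square$

The next lemma covers groups that need not be Hajós.

**Lemma 3.4.3.** Let $G=P\times K$, where $P=\mathbb Z_p^2$ and $|K|=qr$ for primes $q,r\ne p$, possibly equal. If $G=A\oplus B$ with $|A|=p^2$, then a factor is periodic.

**Proof.** For integers $e,f$ with $p\nmid e$, the map $(x,k)\mapsto(ex,fk)$ is multiplication by an integer prime to $|A|$. Dilation with $f=0$, and the analogous dilation of $B$, show that both factors are graphs:
$$A=\{(x,\alpha(x)):x\in P\},\qquad B=\{(\beta(k),k):k\in K\}.$$
Suppose that neither $\alpha$ nor $\beta$ has a nonzero period. Call a subgroup $u\le P$ of order $p$ a *direction*, and its cosets *$u$-lines*. No dilate of $A$ shares a nonzero difference with $B$, so:

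$(\star)$ *If $x-x'$ and $\beta(k)-\beta(k')$ are nonzero elements of the same direction, then $k-k'$ is not a multiple of $\alpha(x)-\alpha(x')$.*

**Case $K=\mathbb Z_{q^2}$.** Choose $k-k'$ of order $q$ with $\beta(k)\ne\beta(k')$. Choose $x-x'$ in the direction of $\beta(k)-\beta(k')$ with $\alpha(x)\ne\alpha(x')$. An element of order $q$ is a multiple of every nonzero element of $K$, contradicting $(\star)$.

**Case $K=\mathbb Z_q\times\mathbb Z_r$ with $q\ne r$.** Write $\alpha=(\alpha_q,\alpha_r)$. Some change of the first coordinate of $k$ changes $\beta$, say in direction $u_1$. By $(\star)$, $\alpha_q$ is constant on $u_1$-lines. In the same way, the second coordinate gives a direction $u_2$ with $\alpha_r$ constant on $u_2$-lines.

Since $\alpha$ has no period, $u_1\ne u_2$ and neither component of $\alpha$ is constant. A nonconstant function on $P$ is constant along at most one direction, so $u_1$ and $u_2$ do not depend on the changes chosen. In the coordinates $P=u_1\oplus u_2$ we therefore have
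$$\alpha(x_1,x_2)=(\alpha_q(x_2),\alpha_r(x_1)),\qquad\beta(k_1,k_2)=(\beta_1(k_1),\beta_2(k_2)),$$
with all four functions nonconstant. Choose $z=\beta(k)-\beta(k')$ with both coordinates nonzero. A nonconstant function on a group of prime order has no period. So for some $x$, both coordinates of $\alpha(x+z)-\alpha(x)$ are nonzero. This element generates $K$, contradicting $(\star)$.

**Case $K=\mathbb Z_q^2$.** Let $w$ range over the directions of $K$, and put $\alpha_w=\alpha\bmod w$ and $\beta_u=\beta\bmod u$. A function is *balanced along* a direction if it has the same distribution of values on all lines of that direction. Say that $\alpha$ has a *$(u,w)$-jump* if its values at two points of a $u$-line differ by a nonzero element of $w$. Define $(w,u)$-jumps of $\beta$ symmetrically. For all $u,w$:

* **(J)** $\alpha$ has no $(u,w)$-jump, or $\beta$ has no $(w,u)$-jump.
* **(B)** $\alpha_w$ is balanced along $u$, or $\beta_u$ is balanced along $w$.

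Statement (J) follows from $(\star)$. For (B), suppose $\beta_u$ is not balanced along $w$. Then $\sum_k\varphi(\beta(k))\psi(k)\ne0$ for some characters $\varphi$ trivial on $u$ and $\psi\ne1$ trivial on $w$. Necessarily $\varphi\ne1$. Dilation gives $\sum_x\varphi(x)^e\psi(\alpha(x))^f=0$ whenever $p\nmid e$, which says that $\alpha_w$ is balanced along $u$.

*Step 1: we may assume that $q$ divides the size of every level set of $\beta$.* We have
$$p\,\mathbf 1_{\beta=z}=\sum_u\mathbf 1_{\beta_u=z+u}-1,\qquad q\,\mathbf 1_{\alpha=y}=\sum_w\mathbf 1_{\alpha_w=y+w}-1 .$$
If some $\alpha_w$ has a level set of size prime to $p$, it is balanced along no direction. By (B) and the first identity, $\beta$ is then balanced along $w$, which gives the claim. Otherwise, summing the second identity over $P$ shows that $p$ divides the size of every level set of $\alpha$. In that case we exchange the roles of the two factors.

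*Step 2: if $w$ contains a nonzero difference of two values of $\alpha$, then there is a $u$ such that $\alpha$ has a $(u,w)$-jump and $\alpha_w$ is not balanced along $u$.* First, $\alpha_w$ is not constant. Otherwise $\alpha$ would have a $(u,w)$-jump for every $u$, and (J) would make $\beta$ constant on $w$-lines.

For a function $h$ on $P$, let $\kappa(h)$ be the probability that $h$ agrees at two independent uniform points. Let $\kappa_u(h)$ be the same probability for two independent uniform points of a uniformly chosen $u$-line. Convexity gives $\kappa_u(h)\ge\kappa(h)$, with equality when $h$ is balanced along $u$. Two distinct points lie on exactly one line, so $\sum_u\kappa_u(h)=1+p\,\kappa(h)$. Equivalently,
$$\sum_u\big(\kappa_u(h)-\kappa(h)\big)=1-\kappa(h).\tag{3.7}$$
Also $\kappa_u(\alpha_w)\ge\kappa_u(\alpha)$, with equality when there is no $(u,w)$-jump.

If the claim fails, then $\kappa_u(\alpha_w)=\max\{\kappa(\alpha_w),\kappa_u(\alpha)\}$ for every $u$. Put $\nu_u=\kappa_u(\alpha)-\kappa(\alpha)\ge0$ and $\gamma=\kappa(\alpha_w)-\kappa(\alpha)>0$. By (3.7),
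$$\sum_u\nu_u=1-\kappa(\alpha),\qquad\sum_u\max\{\nu_u-\gamma,0\}=1-\kappa(\alpha_w)>0 .$$
Subtracting gives $\sum_u\min\{\nu_u,\gamma\}=\gamma$. Some $\nu_u$ exceeds $\gamma$, so all the others vanish. For that direction $\kappa_u(\alpha)=1$, so $\alpha$ has a period. This contradiction proves the claim.

*Step 3.* Take $w$ and $u$ as in Step 2. By (B), $\beta_u$ is balanced along $w$. By (J), it determines $\beta$ on each $w$-line. A nonempty level set $\beta^{-1}(z)$ thus meets each $w$-line in $0$ or $m$ points, where $m$ is the number of points per line with $\beta_u=z+u$.

If $m=q$, then $\beta_u$ is constant and $\beta$ is constant on $w$-lines, which is excluded. So $m<q$, and Step 1 forces the level set to meet all $q$ lines. Hence every $w$-line carries every value of $\beta$.

Finally, let $u'$ contain a nonzero difference of two values of $\beta$. Then $\beta$ has a $(w,u')$-jump for every $w$ considered in Step 2. By (J), $\alpha$ is constant on $u'$-lines, a contradiction. $\square$

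**Proposition 3.4.2.** Let $d_1,d_2\ge2$. Every separable harmonic basis of $\mathbb C^{d_1}\otimes\mathbb C^{d_2}$ is local if and only if at least one of the following holds:

* **(a)** $\min\{d_1,d_2\}\le3$;
* **(b)** one dimension is a prime $p$, and the other is equal to $p$ or not divisible by $p$;
* **(c)** each dimension is a product of two primes, possibly equal, and the two dimensions share no odd prime factor.

In all other dimensions, some separable harmonic basis cannot be measured even by asymptotic LOCC.

**Proof.** *Sufficiency.* The listed pairs, together with the pairs having an entry $1$, are closed under replacing an entry by a divisor. A pair with an entry $1$ is trivially local. By Lemma 3.4.1 and induction, it therefore suffices to find a periodic factor.

Lemma 3.4.2 does this in cases (a) and (b). In case (c), if both dimensions are even, then $N$ is $16$, $8r$ or $4qr$ with distinct odd primes $q,r$, so $G$ is Hajós. Otherwise the dimensions are coprime, and $G$ is a product of groups of orders $d_1$ and $d_2$. If both are cyclic, then $G$ is cyclic of order $p^2q^2$, $p^2qr$ or $pqrs$, so it is Hajós. If one is not cyclic, it is some $\mathbb Z_p^2$, and Lemma 3.4.3 applies.

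*Necessity.* In an unlisted pair both entries are at least $4$. Either one entry is prime, or both are composite and one has at least three prime factors, or both are products of two primes and share an odd one. Up to exchanging the parties, the following three constructions cover these cases. They are nonperiodic factorizations of the classical kind [15, 19].

*(i) Dimensions $(p,pm)$, with $p\ge5$ and $m\ge2$.* Let $\pi$ be the transposition of $2$ and $3$ in $\mathbb Z_p$. In $\mathbb Z_p^2\times\mathbb Z_m$, take $A_1=\{(x,\pi(x),0)\}$. Let $A_2$ consist of the first coordinate axis in layer $0\in\mathbb Z_m$, and the second axis in every other layer. The graph of a permutation tiles the plane with either axis, so this is a factorization. The differences $(1,1)$ and $(2,3)$ generate the plane, as do the two axes. Hence $\mathbb Z_p^2\times0$ is locked.

*(ii) Dimensions $(k_1k_2,\,m_1m_2m_3)$, with all five numbers at least $2$.* Put $K_i=\mathbb Z_{k_im_i}$, $H_i=k_iK_i$ and $R_i=\{0,\dots,k_i-1\}$. In $K_1\times K_2\times\mathbb Z_{m_3}$, take $A_1=R_1\times R_2\times\{0\}$. Let $A_2$ consist of $B$ in layer $0$ and $B'$ in every other layer, where
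$$B=\big((H_1+1)\times\{0\}\big)\cup\big(H_1\times(H_2\setminus\{0\})\big),$$
$$B'=\big(\{0\}\times(H_2+1)\big)\cup\big((H_1\setminus\{0\})\times H_2\big).$$
Each is obtained from the tiling with translations $H_1\times H_2$ by sliding one row or column, so this is a factorization. The differences within $B$ and within $B'$ include $(k_1,0)$, $(1,-k_2)$, $(0,k_2)$ and $(-k_1,1)$. These generate $K_1\times K_2$, as do the differences of $A_1$. Hence $K_1\times K_2\times0$ is locked.

*(iii) Dimensions $(pm,pm')$, with $p$ an odd prime and $m,m'\ge2$.* Choose four distinct directions $u_1,\dots,u_4$ of $\mathbb Z_p^2$. In $\mathbb Z_p^2\times\mathbb Z_m\times\mathbb Z_{m'}$, take
$$A_1=(u_1\times0\times0)\cup\big(u_2\times(\mathbb Z_m\setminus\{0\})\times0\big),$$
$$A_2=(u_3\times0\times0)\cup\big(u_4\times0\times(\mathbb Z_{m'}\setminus\{0\})\big).$$
Any two distinct directions factorize the plane. So this is a factorization, and $\mathbb Z_p^2\times0\times0$ is locked.

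Proposition 3.3.3 completes the proof. $\square$

## 3.5 Simple examples of harmonic POVMs

**Example 3.5.1 (two qubits).** Let $A_1=\{0,a\}$ and $A_2=\{0,b\}$. A locked subgroup must equal both $\langle a\rangle$ and $\langle b\rangle$. The frame is therefore local exactly when $\langle a\rangle\ne\langle b\rangle$. The labels $0,1,2,3$ give a local frame in $\mathbb Z_4$, and a separable but nonlocal frame in $\mathbb Z_5$.

**Example 3.5.2 (consecutive labels).** Consider the labels $0,\dots,d-1$ in $\mathbb Z_N$, as in [1], with all $d_l\ge2$. Here $A_l=w_l\{0,\dots,d_l-1\}$, where $w_l=d_{l+1}\cdots d_n$. **This frame is local if and only if $d_2\cdots d_n$ divides $N$.**

Indeed, if $w_1\mid N$, then $T_l(\langle w_l\rangle)=\langle w_{l-1}\rangle$ for $l\ge2$, and $T_1(\langle w_1\rangle)=0$. Otherwise choose $l$ with $w_l\mid N$ and $w_{l-1}\nmid N$, and put $g=\gcd(d_l,N/w_l)<d_l$. The subgroup $\langle w_{l-1}\rangle=\langle gw_l\rangle$ has one generator in $D_{l-1}$ and another in $D_l$, so it is locked. Prime $N>d$ gives Cohen's examples [9].

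**Example 3.5.3 (the bound on rounds is attained).** In $\mathbb Z_{2^r}$, give the binary digits in even positions to one party and those in odd positions to the other. The map $T_i$ sends $\langle2^k\rangle$ to $\langle2^{k+1}\rangle$ if party $i$ holds digit $k$, and fixes it otherwise. By (3.1), the minimum number of rounds is exactly $r=\log_2N$.

# 4. Conclusions

## 4.1 Summary of Results

A harmonic POVM has a local implementation exactly when its frame is separable and has no locked subgroup. In that case Proposition 3.2.1 gives a circuit and all possible orders of the parties. Otherwise every LOCC protocol has an explicit error, however many rounds it uses. For bases, Propositions 3.4.1 and 3.4.2 determine the groups and the dimensions in which bipartite separability is already sufficient.

## 4.2 Reflections

Separability makes each frame state easy to prepare, but measuring the frame locally requires the subgroup condition as well. On qubits, Rédei's theorem supplies this condition for every separable harmonic basis. For overcomplete frames it can fail already with five outcomes on two qubits.

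## 4.3 Future Research

We do not claim that the exponents in the error bounds are optimal. The least entanglement needed to measure a frame with a locked subgroup remains to be determined. So does the analogue of Proposition 3.4.2 for three or more parties of composite dimension.
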